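# A short proof of Rosenthal's splitting theorem in algebraic K-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosenthal proved that the K-theory assembly map for the family of finite subgroups is split injective when the universal proper space is finite and has a suitable compactification. We deduce this from an Eilenberg swindle and one local-to-global principle. The principle is applied first to the finite subgroups and then to the whole group. The proof uses no homotopy fixed point spectra, Steenrod homology, Conner conjecture or spectral sequences. It also shows that Rosenthal's density hypothesis is unnecessary.

## 1. Introduction

**Theorem.** Let $\Gamma$ be a discrete group, and let $E$ be a finite $\Gamma$-CW model of the universal space for actions with finite isotropy. Suppose that $E$ is an open subset of a compact metrizable space $X$ to which the action extends, and that:

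* **(a)** $X^H$ is contractible for every finite subgroup $H\le\Gamma$;
* **(b)** for every compact $L\subset E$, every $y\in X-E$ and every neighbourhood $U$ of $y$, there is a neighbourhood $V$ of $y$ such that $g\in\Gamma$ and $gL\cap V\neq\emptyset$ imply $gL\subset U$.

Then for every ring $R$ the assembly map
$$H_*^\Gamma(E;\mathbb K^{-\infty}(R\Gamma_x))\longrightarrow K_*(R\Gamma)$$
is split injective.

### Previous work

Carlsson and Pedersen [CP] proved this for torsion-free $\Gamma$, with $E$ dense in $X$. Rosenthal [Ro, Theorem 6.1] proved it for groups with torsion, assuming that $E^H$ is dense in $X^H$ for every finite $H$.

Rosenthal's proof has two parts. The first reduces the problem to finite subgroups, using homotopy fixed point spectra and Carlsson's theorem on infinite products. The second filters $X$ by conjugacy classes of fixed sets and compares the strata with their orbit spaces. This part relies on:

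* the identification of controlled K-theory with generalized Steenrod homology, and the non-equivariant comparison theorem, both from [CP];
* the Conner conjecture for finite groups;
* a spectral sequence for Steenrod homology.

The first part has since been generalized and applied under other geometric hypotheses [BR, BEKW]. I know of no shorter proof of Rosenthal's theorem.

### What is new

For each subgroup $G\le\Gamma$ we use a single category $\mathcal C_G$ of matrices over $X$. For an invariant open set $W$, it has a quotient $\mathcal D_G(W)$ of germs over $W$. Proposition 4 says, for suitable $W$:

> If $K(\mathcal C_H)\simeq0$ for all $H\le G$ fixing a point of $W$, then $K(\mathcal C_G)\to K(\mathcal D_G(W))$ is null-homotopic.

Take $G$ finite and $W=X-X^G$. A swindle shows that this map is also an equivalence, so $K(\mathcal C_G)\simeq0$ by induction on $|G|$. Now take $G=\Gamma$ and $W=E$. The resulting null-homotopy splits the assembly map.

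This one proposition replaces the homotopy fixed point argument, the filtration by conjugacy classes, and the three inputs listed above. Density is never used. For torsion-free groups, Carlsson's product theorem is not needed either.

The argument is in §§2–5. In §6 we check directly that the map we split is the one defined in [Ro].

Several ingredients adapt known ideas. The category $\mathcal C_G$ is an equivariant continuously controlled category of the cone on $X$ [ACFP, CP], with the radial coordinate forgotten. Germs over open sets appear in [CP, We]. Factoring through a theory attached to the compactification is familiar from operator algebras [Hi, HR]. The swindle is a variant of the usual homotopy invariance arguments (compare [HPR]). Proposition 4 is a Čech-style form of the descent idea of [CP].

### Facts used about K-theory

Write $K$ for the non-connective K-theory spectrum of a small additive category. We use only the following general properties.

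* **(K1)** $K$ preserves equivalences, finite products and filtered colimits. A fully faithful additive functor induces an equivalence if every object of its target is a retract of an object in its image. See [Sch].
* **(K2)** If $\mathcal A$ has an additive endofunctor $\Phi$ with $\mathrm{id}\oplus\Phi\cong\Phi$, then $K(\mathcal A)\simeq0$ (the Eilenberg swindle).
* **(K3)** A Karoubi filtration $\mathcal A\subset\mathcal U$ gives a natural fibre sequence $K(\mathcal A)\to K(\mathcal U)\to K(\mathcal U/\mathcal A)$ [CaP].
* **(K4)** The map $K(\prod_n\mathcal A_n)\to\prod_nK(\mathcal A_n)$ is an equivalence [Ca], [KW, Theorem 1.2].

Recall the terms in (K3). A full additive subcategory $\mathcal A\subset\mathcal U$ is a *Karoubi filtration* if each object $U$ has a directed family of decompositions $U=A_\alpha\oplus U_\alpha$, with $A_\alpha\in\mathcal A$, such that every morphism between $U$ and an object of $\mathcal A$ factors through the inclusion of, or the projection onto, some $A_\alpha$. These families must be compatible with direct sums. The quotient $\mathcal U/\mathcal A$ kills the morphisms that factor through $\mathcal A$.

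## 2. Controlled matrices and their germs

Fix a ring $R$ and a compact metric space $(X,d)$. Let a countable group $G$ act on $X$ by homeomorphisms. All sets are taken from a fixed universe.

An *object* is a countable free $G$-set $S$ with an equivariant map $p:S\to X$. No finiteness condition is imposed on $p$.

A *matrix* $\phi:S\to T$ is a function $T\times S\to R$. An *entry* of $\phi$ is a pair $(t,s)$ with $\phi(t,s)\ne0$. Its *ends* are $t$ and $s$, and its *length* is $d(pt,ps)$. We call $\phi$:

* *locally finite* if each row and each column has finitely many entries;
* *controlled* if it is locally finite and, for each $\varepsilon>0$, has only finitely many entries of length $\ge\varepsilon$.

Sums and products of controlled matrices are controlled. For products, note that an entry of length $\ge\varepsilon$ must involve an entry of one factor of length $\ge\varepsilon/2$, and each of these contributes to only finitely many entries. By uniform continuity, control does not depend on the choice of metric. For the same reason it is preserved by the action $(g\phi)(t,s)=\phi(g^{-1}t,g^{-1}s)$.

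Let $\mathcal C_G$ be the additive category of objects and $G$-invariant controlled matrices. Direct sum is disjoint union.

For $S'\subset S$, let $\Lambda(S')$ be the set of $x\in X$ such that every neighbourhood of $x$ contains $ps$ for infinitely many $s\in S'$. For a controlled matrix $\phi:S\to T$, let $S_\phi\subset S$ and $T_\phi\subset T$ be the sets of non-zero columns and rows. Control implies $\Lambda(S_\phi)=\Lambda(T_\phi)$. Call this set $\Lambda(\phi)$. Then
$$\Lambda(\phi+\psi)\subset\Lambda(\phi)\cup\Lambda(\psi),\qquad \Lambda(\psi\phi)\subset\Lambda(\psi)\cap\Lambda(\phi).$$

For open $U\subset X$, write $\phi\equiv_U\psi$ if $\Lambda(\phi-\psi)\cap U=\emptyset$. This relation respects sums and products. It holds over a union of open sets exactly when it holds over each of them. If $1_U$ denotes the diagonal projection onto $p^{-1}(U)$, then $1_U\equiv_U1$.

For invariant open $U$, let $\mathcal D_G(U)$ be $\mathcal C_G$ with morphisms taken modulo $\equiv_U$. In this category each object is isomorphic to its part $p^{-1}(U)$ over $U$.

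For invariant closed $Z$, let $\mathcal C_G[Z]\subset\mathcal C_G$ be the full subcategory of objects with $\Lambda(S)\subset Z$. A morphism $\phi$ factors through both $S_\phi$ and $T_\phi$. Hence it factors through $\mathcal C_G[Z]$ if and only if $\Lambda(\phi)\subset Z$. For the same reason, the decompositions $S=S'\sqcup(S-S')$, with $S'$ invariant and $\Lambda(S')\subset Z$, make $\mathcal C_G[Z]\subset\mathcal C_G[Z']$ a Karoubi filtration whenever $Z\subset Z'$. In particular there is a fibre sequence
$$K(\mathcal C_G[Z])\to K(\mathcal C_G)\to K(\mathcal D_G(X-Z)).\tag{1}$$

**Lemma 1 (gluing).** Let $(B_j)$ be disjoint open sets, and let $\phi_j:S\to T$ be controlled matrices. Suppose that, for each $\varepsilon>0$, only finitely many of the matrices $1_{B_j}\phi_j1_{B_j}$ have an entry of length $\ge\varepsilon$. Then $\phi=\sum_j1_{B_j}\phi_j1_{B_j}$ is controlled, and $\phi\equiv_{B_j}\phi_j$ for all $j$.

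*Proof.* The sum is block diagonal, so it is locally finite. It is controlled by the hypothesis. Finally,
$$\phi\equiv_{B_j}\phi1_{B_j}=1_{B_j}\phi_j1_{B_j}\equiv_{B_j}\phi_j.\qquad\square$$

## 3. The swindle

**Lemma 2.** If $G$ is finite and $Z\subset X$ is closed, invariant and $G$-equivariantly contractible, then $K(\mathcal C_G[Z])\simeq0$.

*Proof.* We may assume that $d$ is invariant. If $\Lambda(S)\subset Z$, then by compactness $d(ps,Z)\ge\varepsilon$ holds for only finitely many $s$. Move each $ps$ to a nearest point of $Z$, choosing on orbit representatives and extending equivariantly. The identity matrix is then a controlled isomorphism from the old object to the new one. So $\mathcal C_G[Z]$ is equivalent to its full subcategory $\mathcal A$ of objects with $p(S)\subset Z$.

A *height* on $S$ is an invariant finite-to-one function $n:S\to\{1,2,\dots\}$. Let $\mathcal A'$ be the category of objects of $\mathcal A$ equipped with a height. Its morphisms are those morphisms of $\mathcal A$ for which $|n(t)-n(s)|$ is bounded over all entries $(t,s)$.

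*The map $K_*(\mathcal A')\to K_*(\mathcal A)$ is onto.* The category $\mathcal A$ is the directed union, over its objects $S$, of the full subcategories of retracts of finite sums of copies of $S$. By (K1), every class in $K_*(\mathcal A)$ therefore comes from a subring of some $\operatorname{End}(S)$ generated by finitely many matrices.

Form a graph with vertex set $S/G$ by joining the orbits of the two ends of each entry of these matrices. Also enumerate $S/G$ and join consecutive vertices. The graph is connected and locally finite, so one plus the distance from a base vertex is a height on $S$. For this height the generators are morphisms of $\mathcal A'$, and hence so are all elements of the subring. Thus the class lifts.

*We have $K(\mathcal A')\simeq0$.* Let $h:Z\times[0,1]\to Z$ be an equivariant homotopy from the identity to a constant map. Put $\tau(s,k)=\min(k/n(s),1)$ and define
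$$S^\infty=S\times\{0,1,2,\dots\},\qquad p(s,k)=h(ps,\tau(s,k)),\qquad n(s,k)=n(s)+k.$$
For a morphism $\phi$, let $\phi^\infty$ consist of one copy of $\phi$ for each $k$.

We check that $\phi^\infty$ is controlled. If $|n(t)-n(s)|\le c$, then
$$|\tau(t,k)-\tau(s,k)|\le c/n(s)\quad\text{for all }k.$$
Fix $\varepsilon>0$. By uniform continuity of $h$, for all but finitely many entries $(t,s)$ of $\phi$, every copy $((t,k),(s,k))$ has length $<\varepsilon$. For each remaining entry, the copies with $k\ge\max(n(s),n(t))$ have length zero. So $\phi^\infty$ is controlled, and $(-)^\infty$ is an additive endofunctor of $\mathcal A'$.

Now consider the bijection $S\sqcup S^\infty\to S^\infty$ given by $s\mapsto(s,0)$ and $(s,k)\mapsto(s,k+1)$. It changes heights by at most $1$. It changes $\tau$ by at most $1/n(s)$, and not at all when $k\ge n(s)$. By the same argument it is an isomorphism in $\mathcal A'$. It is natural in $S$, so (K2) applies. $\square$

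## 4. The local-to-global principle

In this section $W\subset X$ is an invariant open set. We assume that **either** $G$ is finite, **or** $G$ acts properly and cocompactly on $W$ and satisfies:

**(S)** For every compact $L\subset W$ and every $\varepsilon>0$, only finitely many $g\in G$ have $\operatorname{diam}(gL)\ge\varepsilon$.

In both cases the action on $W$ is proper and (S) holds. The quotient $W/G$ is locally compact, Hausdorff and second countable, hence metrizable.

For invariant open $U\subset W$, write $F(U)=K(\mathcal D_G(U))$. We first show that $F$ is a sheaf.

**Lemma 3.** Let $(V_i)$ be a cover of $W$ by invariant open subsets. For a non-empty finite set $I$ of indices, put $V_I=\bigcap_{i\in I}V_i$. Then $F(W)\to\operatorname{holim}_IF(V_I)$ is an equivalence.

*Proof.* **Step 1: Mayer–Vietoris.** Let $U_1,U_2\subset W$ be invariant and open, and put $Z_i=X-U_i$. We claim that $F(U_1\cup U_2)$ is the homotopy pullback of $F(U_1)\to F(U_1\cap U_2)\leftarrow F(U_2)$. Compare the fibres of $F(U_1\cup U_2)\to F(U_1)$ and $F(U_2)\to F(U_1\cap U_2)$. By (1) and (K3), it suffices to show that
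$$\mathcal C_G[Z_1]/\mathcal C_G[Z_1\cap Z_2]\longrightarrow\mathcal C_G[Z_1\cup Z_2]/\mathcal C_G[Z_2]$$
is an equivalence. It is fully faithful because $\Lambda(\phi)\subset Z_1$ for every morphism $\phi$ of $\mathcal C_G[Z_1]$.

Choose invariant continuous functions $f_i:W\to[0,1]$ with $U_i=\{f_i>0\}$. Given $S\in\mathcal C_G[Z_1\cup Z_2]$, let $S_2$ be its part over $\{f_2<f_1\}$, and let $S_1=S-S_2$. A point of $\Lambda(S_1)\cap U_1$ would satisfy $0<f_1\le f_2$. A point of $\Lambda(S_2)\cap U_2$ would satisfy $0<f_2\le f_1$. Neither exists, since $\Lambda(S)$ misses $U_1\cap U_2$. Thus $S_i\in\mathcal C_G[Z_i]$, and $S\cong S_1$ in the target.

**Step 2: disjoint unions, for finite $G$.** Let $U=\bigsqcup_{n\ge1}U_n$, with each $U_n$ invariant and open. The functor $\mathcal D_G(U)\to\prod_n\mathcal D_G(U_n)$ is faithful. It is essentially surjective: given $(S_n)$, take the disjoint union of the parts of $S_n$ over $U_n$.

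To see that it is full, let invariant controlled matrices $\phi_n:S\to T$ be given. Delete from $\phi_n$ its entries of length $\ge1/n$ and their translates. These are finite in number, so the class of $\phi_n$ is unchanged. Then glue by Lemma 1. By (K4), $F(U)\simeq\prod_nF(U_n)$.

**Step 3: patching.** This is the usual argument (compare [Br, V.9.5]). Call an invariant open set $U\subset W$ *good* if $F(U)\to\operatorname{holim}_IF(U\cap V_I)$ is an equivalence. Homotopy limits commute with each other. So by Step 1, $U\cup U'$ is good if $U$, $U'$ and $U\cap U'$ are. By Step 2, countable disjoint unions of good sets are good when $G$ is finite.

Any $U\subset V_i$ is good. Indeed, the diagram then factors through the map $I\mapsto I\cup\{i\}$ to the poset of finite sets containing $i$. This map is a left adjoint, so precomposition with it preserves homotopy limits [BK, XI.9.2]. Its target has the initial object $\{i\}$, where the diagram has value $F(U)$.

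By induction, every $U$ contained in a finite union of the $V_i$ is good. If $W/G$ is compact, we are done.

Otherwise $G$ is finite. Choose a proper invariant continuous function $f:W\to[0,\infty)$, and put $W_n=f^{-1}((n-1,n+1))$. The sets $\bigcup W_{2n}$ and $\bigcup W_{2n+1}$, and their intersection, are countable disjoint unions of invariant open sets that are relatively compact in $W$. They are therefore good, and so is $W$. $\square$

**Proposition 4.** Suppose that $K(\mathcal C_H)\simeq0$ for every subgroup $H\le G$ that fixes a point of $W$. Then $K(\mathcal C_G)\to K(\mathcal D_G(W))$ is null-homotopic.

*Proof.* By properness, each $x\in W$ has a $G_x$-invariant open neighbourhood $B_x$, relatively compact in $W$, with $gB_x\cap B_x=\emptyset$ for $g\notin G_x$. Cover $W$ by the sets $V_x=GB_x$.

For a non-empty finite set $I\subset W$, the set $V_I$ is the disjoint union of its *pieces*, by which we mean the non-empty sets of the form $\bigcap_{x\in I}g_xB_x$. By properness, the pieces form finitely many $G$-orbits. By (S), only finitely many of them have diameter $\ge\varepsilon$. The stabilizer of a piece fixes the points $g_xx\in W$.

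Define an additive category $\mathcal P_I$ with the same objects as $\mathcal C_G$. A morphism $S\to T$ is a family $(\phi_B)$ of controlled matrices $S\to T$, indexed by the pieces $B$ of $V_I$, such that $\phi_{gB}=g\phi_B$. Composition is componentwise. If $I\subset J$, each piece of $V_J$ lies in a unique piece of $V_I$, and this gives a functor $\mathcal P_I\to\mathcal P_J$.

The quotient functor factors as
$$\mathcal C_G\longrightarrow\mathcal P_I\longrightarrow\mathcal D_G(V_I).\tag{2}$$
Both functors are the identity on objects. The first forms constant families. The second sends $(\phi_B)$ to the class of the invariant matrix $\sum_B1_B\phi_B1_B$. By Lemma 1, this is the unique class $[\phi]$ with $\phi\equiv_B\phi_B$ for every piece $B$. Uniqueness shows that this is an additive functor, that the composite in (2) is the quotient functor, and that (2) is strictly natural in $I$.

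Next we show that $K(\mathcal P_I)\simeq0$. Choose representatives $B_1,\dots,B_m$ of the orbits of pieces, with stabilizers $H_1,\dots,H_m$. Evaluation at these pieces is a fully faithful functor
$$\mathcal P_I\to\mathcal C_{H_1}\times\dots\times\mathcal C_{H_m},\qquad S\mapsto(S,\dots,S).$$
Any object $(S_1,\dots,S_m)$ of the target is a summand of the image of $\bigsqcup_jG\times_{H_j}S_j$. By (K1) and the hypothesis, $K(\mathcal P_I)\simeq\prod_jK(\mathcal C_{H_j})\simeq0$.

By (2), the composite
$$K(\mathcal C_G)\to F(W)\to\operatorname{holim}_IF(V_I)$$
factors through $\operatorname{holim}_IK(\mathcal P_I)\simeq0$. The second arrow is an equivalence by Lemma 3, so the first is null-homotopic. $\square$

## 5. Applying the principle twice

Let $\Gamma$, $E$ and $X$ be as in the Theorem. The action on $E$ is proper and cocompact. Since $E$ is non-empty and $\sigma$-compact, $\Gamma$ is countable.

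Condition (S) holds for $\Gamma$ acting on $E$. Otherwise there are a compact set $L$ and distinct elements $g_n$ with $\operatorname{diam}(g_nL)\ge\varepsilon$. Pick $x\in L$ and pass to a subsequence with $g_nx\to y\in X$. By properness $y\notin E$. Now (b), applied to the $\varepsilon/3$-ball about $y$, gives a contradiction.

**Proposition 5.** The map $K(\mathcal C_\Gamma)\to K(\mathcal D_\Gamma(E))$ is null-homotopic.

*Proof.* We first show that $K(\mathcal C_H)\simeq0$ for every finite $H\le\Gamma$, by induction on $|H|$. Consider
$$K(\mathcal C_H)\to K(\mathcal D_H(X-X^H)).$$
The space $X^H$ is contractible and has trivial $H$-action. So this map is an equivalence, by Lemma 2 and (1). Only proper subgroups of $H$ fix a point of $X-X^H$. So the map is also null-homotopic, by Proposition 4 and induction. (For $H=1$ the hypothesis of Proposition 4 is vacuous.) Hence $K(\mathcal C_H)\simeq0$.

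Now apply Proposition 4 with $G=\Gamma$ and $W=E$. $\square$

Let $\mathcal O\subset\mathcal C_\Gamma$ be the full subcategory of objects with $p(S)\subset E$. Let $\mathcal O_0\subset\mathcal O$ consist of the objects with finitely many orbits. By (S), every invariant locally finite matrix between objects of $\mathcal O_0$ is controlled. Thus $\mathcal O_0$ is equivalent to the category of finitely generated free $R\Gamma$-modules.

By properness and cocompactness, an object $S$ of $\mathcal O$ lies in $\mathcal O_0$ exactly when $\Lambda(S)\cap E=\emptyset$. So, by §2, $\mathcal O_0\subset\mathcal O$ is a Karoubi filtration and $\mathcal O/\mathcal O_0\to\mathcal D_\Gamma(E)$ is an equivalence. The functor $\mathcal O\to\mathcal D_\Gamma(E)$ factors through $\mathcal C_\Gamma$. Proposition 5 therefore gives:

**Corollary 6.** The map $q:K(\mathcal O)\to K(\mathcal O/\mathcal O_0)$ is null-homotopic. Hence the connecting map $\Omega K(\mathcal O/\mathcal O_0)\to K(R\Gamma)$ has a left homotopy inverse.

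This connecting map is the continuously controlled assembly map, as we now check.

## 6. Comparison with Rosenthal's definition

Put $Y=X-E$. In [Ro], following [CP], the assembly map is $\Omega\alpha$, where $\alpha:K(\mathcal S)\to K(\mathcal T)$ is induced by the forgetful functor
$$\mathcal S=\mathcal B(CX,CY\cup X,p_X;R)^\Gamma\longrightarrow\mathcal T=\mathcal B(\Sigma X,\Sigma Y,p_X;R)^\Gamma.$$
(For the relation to other models of assembly, see [HP].)

We spell out these categories in terms of bases. An object of either is a free $\Gamma$-set $S$ with an equivariant map $(p,u):S\to E\times(0,1)$ under which compact sets have finite preimages. Equivalently, only finitely many orbits have $u$ in any given compact subinterval of $(0,1)$.

A morphism of $\mathcal T$ is an invariant column-finite matrix such that every sequence of entries, with ends $a_n,b_n$ in either order, satisfies:

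* **(i)** if $u(a_n)$ tends to $0$ or to $1$, then $u(b_n)$ has the same limit;
* **(ii)** if $(p,u)(a_n)\to(y,v)\in Y\times(0,1)$, then $p(b_n)\to y$.

A morphism of $\mathcal S$ must also satisfy:

* **(iii)** if $(p,u)(a_n)\to(x,1)$ with $x\in X$, then $p(b_n)\to x$.

A subscript $+$ will denote the full subcategory of objects with $u$ bounded away from $0$. A subscript $-$ will denote that of objects with $u$ bounded away from $1$. Note that $\mathcal S_-=\mathcal T_-$.

**Lemma 7.** We have $K(\mathcal T_\pm)\simeq0$, and forgetting $u$ gives an equivalence $\mathcal S_+\to\mathcal O$.

*Proof.* Morphisms of $\mathcal T$ are locally finite. Indeed, if a row had infinitely many entries $(t,s_n)$, then by freeness and column-finiteness the $s_n$ would meet infinitely many orbits. A subsequence of $u(s_n)$ would then tend to $0$ or $1$, contradicting (i).

Every invariant locally finite matrix between these objects has the following property:

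$(*)$ Only finitely many orbits of entries have an end with $u$ in a given compact subinterval of $(0,1)$.

Together with (S), this implies (ii). It also implies (i) if the source and target both lie in $\mathcal T_+$, or both lie in $\mathcal T_-$. So each of $\mathcal T_\pm$ is equivalent to the category of countable free $\Gamma$-sets and invariant locally finite matrices. That category has the swindle $S\mapsto S\times\mathbb N$.

Every object of $\mathcal O$ lifts to $\mathcal S_+$: put $u=n/(n+1)$ on the $n$-th orbit. It remains to show that a morphism of $\mathcal T_+$ satisfies (iii) if and only if it is controlled.

Suppose it is controlled. If $u(a_n)\to1$, then each entry occurs only finitely often in the sequence. So the lengths tend to zero, which gives (iii).

Conversely, assume (iii), and suppose that infinitely many entries have length $\ge\varepsilon$. By (S), each orbit of entries contains only finitely many of them. So there are entries $(t_n,s_n)$ in distinct orbits, and elements $g_n\in\Gamma$, with
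$$d(g_n\,pt_n,\;g_n\,ps_n)\ge\varepsilon.\tag{3}$$
By cocompactness, after changing representatives and passing to a subsequence, we may assume $ps_n\to x\in E$. By $(*)$ we have $u(s_n)\to1$, so $pt_n\to x$ by (iii). Apply (S) to the compact set consisting of $x$ and all the $ps_n$ and $pt_n$. It shows that the $g_n$ take only finitely many values. By continuity the left side of (3) then tends to zero, a contradiction. $\square$

**Proof of the Theorem.** By (i), cutting objects at a value of $u$ makes $\mathcal S_\pm\subset\mathcal S$ and $\mathcal T_+\subset\mathcal T$ Karoubi filtrations. Put $\mathcal S_0=\mathcal S_+\cap\mathcal S_-$. Every object is the sum of a $+$ object and a $-$ object, so
$$\mathcal S/\mathcal S_+\simeq\mathcal S_-/\mathcal S_0\simeq\mathcal T/\mathcal T_+,\qquad \mathcal S/\mathcal S_-\simeq\mathcal S_+/\mathcal S_0\simeq\mathcal O/\mathcal O_0.$$

Since $K(\mathcal T_+)\simeq0$, the first chain of equivalences and (K3) give a cofibre sequence
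$$K(\mathcal S_+)\xrightarrow{\ j\ }K(\mathcal S)\xrightarrow{\ \alpha\ }K(\mathcal T).$$

Since $K(\mathcal S_-)\simeq0$, the map $K(\mathcal S)\to K(\mathcal S/\mathcal S_-)$ is an equivalence. Lemma 7 and the second chain identify its composite with $j$ as $q$. By Corollary 6, $j$ is null-homotopic. The identity of $K(\mathcal S)$ therefore extends over the cofibre $K(\mathcal T)$, and this extension is a left homotopy inverse of $\alpha$. $\square$

**Remark.** The product theorem (K4) was used only when $W/G$ is non-compact, that is, only in the induction over finite subgroups. If $X$ is $H$-equivariantly contractible for every finite $H$, then Lemma 2 with $Z=X$ replaces that induction. In particular, the K-theoretic splitting theorem of [CP] for torsion-free groups follows from (K1)–(K3) alone.

## References

* [ACFP] D. R. Anderson, F. X. Connolly, S. C. Ferry, E. K. Pedersen, *Algebraic K-theory with continuous control at infinity*, J. Pure Appl. Algebra 94 (1994).
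* [BR] A. Bartels, D. Rosenthal, *On the K-theory of groups with finite asymptotic dimension*, J. Reine Angew. Math. 612 (2007); arXiv:math/0605088.
* [BK] A. K. Bousfield, D. M. Kan, *Homotopy Limits, Completions and Localizations*, Lecture Notes in Math. 304, Springer, 1972.
* [Br] G. E. Bredon, *Topology and Geometry*, Graduate Texts in Math. 139, Springer, 1993.
* [BEKW] U. Bunke, A. Engel, D. Kasprowski, C. Winges, *Injectivity results for coarse homology theories*, Proc. London Math. Soc. 121 (2020); arXiv:1809.11079.
* [CaP] M. Cárdenas, E. K. Pedersen, *On the Karoubi filtration of a category*, K-Theory 12 (1997).
* [Ca] G. Carlsson, *On the algebraic K-theory of infinite product categories*, K-Theory 9 (1995).
* [CP] G. Carlsson, E. K. Pedersen, *Controlled algebra and the Novikov conjectures for K- and L-theory*, Topology 34 (1995).
* [HP] I. Hambleton, E. K. Pedersen, *Identifying assembly maps in K- and L-theory*, Math. Ann. 328 (2004).
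* [Hi] N. Higson, *Bivariant K-theory and the Novikov conjecture*, Geom. Funct. Anal. 10 (2000).
* [HPR] N. Higson, E. K. Pedersen, J. Roe, *C\*-algebras and controlled topology*, K-Theory 11 (1997).
* [HR] N. Higson, J. Roe, *Analytic K-Homology*, Oxford University Press, 2000.
* [KW] D. Kasprowski, C. Winges, *Shortening binary complexes and commutativity of K-theory with infinite products*, Trans. Amer. Math. Soc. Ser. B 7 (2020); arXiv:1705.09116.
* [Ro] D. Rosenthal, *Splitting with continuous control in algebraic K-theory*, K-Theory 32 (2004).
* [Sch] M. Schlichting, *Negative K-theory of derived categories*, Math. Z. 253 (2006).
* [We] M. Weiss, *Excision and restriction in controlled K-theory*, Forum Math. 14 (2002).
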